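\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\op}{\operatorname}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\hH}{\widehat{\mathrm{H}}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Nm}{\op{Nm}}
\newcommand{\Pic}{\op{Pic}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
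\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}

\begin{document}

\title{Farrell--Tate cohomology of $\SL_2$ over arbitrary rings of $S$-integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the mod $\ell$ Farrell--Tate cohomology ring of $\SL_2$ over every ring of $S$-integers in a number field, for every odd prime $\ell$. This removes the regularity assumption from a theorem of Rahm and Wendt. At the prime $2$, we compute the Farrell--Tate cohomology of $\mathrm{PSL}_2$ over the same rings.

We also show that, at every prime and for every $n\geq 2$, there are rings of $S$-integers for which Quillen's freeness conjecture for $\GL_n$ is false.
\end{abstract}

\maketitle

\section{Introduction}

Above its virtual cohomological dimension (vcd), the cohomology of an $S$-arithmetic group equals its Farrell--Tate cohomology, which is built from normalizers of finite subgroups. For $\SL_2$, these normalizers are close to unit groups and their conjugacy classes are close to ideal classes, so one expects number-theoretic formulas. Rahm \cite{Ra} found such formulas for the Bianchi groups, using Kr\"amer's count of finite subgroups \cite{Kr}, and Busch \cite{Bu} treated the rings $\Z[1/n]$.

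For general rings of $S$-integers $\OO_{K,S}$, the best available result is that of Rahm and Wendt \cite[Theorem~1]{RW}. It requires the coefficient prime $\ell$ to be odd. It also requires one of two regularity conditions: either $\zeta_\ell\notin K$ and $\OO_{K,S}$ is unramified over $\Z[\zeta_\ell+\zeta_\ell^{-1}]$ at $\ell$, or $\zeta_\ell\in K$ and $\ell$ is invertible in $\OO_{K,S}$. Already $\Z[\zeta_\ell]$ satisfies neither. Our aim is to remove the regularity conditions, to include the prime $2$, and to decide whether the consequences for Quillen's conjecture drawn in \cite{RW} extend below the vcd.

We need some notation. Let $K$ be a number field and $S$ a finite set of places containing the infinite ones. Put $\OO=\OO_{K,S}$ and $\Gamma=\SL_2(\OO)$. Ideals and primes are those of $\OO$, and $\mathrm{N}\mathfrak{a}=|\OO/\mathfrak{a}|$. Let $\ell$ be a prime, and put
$$
t=\zeta_\ell+\zeta_\ell^{-1}\quad(\ell\text{ odd}),\qquad t=0\quad(\ell=2),\qquad D=t^2-4.
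$$
Suppose $t\in K$. Let $L=K[T]/(T^2-tT+1)$, which is a field or $K\times K$, and let $\OO_L$ be the integral closure of $\OO$ in $L$. Write $D\OO=\ff_0^2\,\mathfrak{d}$, where $\mathfrak{d}$ is the discriminant of $\OO_L/\OO$. Put $R_\ff=\OO+\ff\OO_L$. For an order $R$, let $h(R)=|\Pic(R)|$, and let $R^1$ be the kernel of the norm $\Nm\colon R^\times\to\OO^\times$. Let $r$ be the rank of $\OO_L^1$.

Let $\chi(\fp)=1,-1,0$ according as $\fp$ is split, inert or ramified in $L$, and extend $\chi$ multiplicatively. If $L$ is a field which is unramified at all primes of $\OO$ and split at all places in $S$, put $\epsilon(\ff)=1+\chi(\ff_0\ff^{-1})$. Otherwise put $\epsilon(\ff)=1$. Define
\begin{equation}\label{eq:c}
c=\frac{h(\OO_L)}{h(\OO)}\,[\OO^\times:\Nm\OO_L^\times]\sum_{\ff\mid\ff_0}\frac{\epsilon(\ff)\,\mathrm{N}\ff}{[\OO_L^1:R_\ff^1]}\prod_{\fp\mid\ff}\Bigl(1-\frac{\chi(\fp)}{\mathrm{N}\fp}\Bigr).
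\end{equation}

Two further numbers $a$ and $b$ come from genus theory. Both are zero if the equation
\begin{equation}\label{eq:conic}
\alpha(t-\alpha)-\beta^2=1
\end{equation}
has no solution in $K$, i.e., if $D$ is not a sum of two squares. Otherwise fix any solution, and put $\eta=2^{|S|}\,|\Pic(\OO)[2]|$.
\begin{itemize}
\item For odd $\ell$, let $\fc$ be the fractional ideal $(2\alpha-t,\beta)$. Let $\mathcal{B}$ be the set of divisors $\fb$ of $D\OO$ such that $\fb\fc$ is a square in $\Pic(\OO)$. Put
\begin{equation}\label{eq:bodd}
b=2^{-r-1}\eta\cdot\#\{\fb\in\mathcal{B}: v_\fp(\fb)=\tfrac12v_\fp(D)\text{ whenever }\mathrm{N}\fp\equiv3\bmod 4\}.
\end{equation}
\item For $\ell=2$, let $\fc=(\alpha,\beta)$. Let $\mathcal{B}$ be the set of divisors $\fb$ of $2\OO$ such that $\fb\fc$ is a square in $\Pic(\OO)$. Put
\begin{equation}\label{eq:btwo}
\begin{aligned}
b&=2^{-r-1}\eta\sum_{\fb\in\mathcal{B}}\prod_{\fp}\mathrm{N}\fp^{\lfloor v_\fp(\fb)/2\rfloor},\\
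a&=\eta\cdot\#\{\fb\in\mathcal{B}: v_\fp(\fb)=\tfrac12v_\fp(2)\text{ whenever }\mathrm{N}\fp\equiv2\bmod 3\}.
\end{aligned}
\end{equation}
\end{itemize}

Our main result has no hypothesis on $K$ or $S$. It is proved in Section~\ref{sec:comp}.

\begin{mainthm}\label{thm:odd}
Let $\ell$ be an odd prime. If $t\notin K$, then $\hH^\bullet(\Gamma,\F_\ell)=0$. If $t\in K$, the following hold.
\begin{enumerate}
\item The group $\Gamma$ has exactly $(c+b)/2\geq1$ conjugacy classes of subgroups of order $\ell$. Exactly $b$ of them have non-abelian normalizer.
\item Let $\mathcal{A}=\F_\ell[z,z^{-1}]\otimes\bigwedge(y_0,\dots,y_r)$, with $\deg z=2$ and $\deg y_i=1$. Let $\mathcal{A}^+$ be the subring fixed by the involution $z\mapsto-z$, $y_i\mapsto-y_i$. There is an isomorphism of graded rings
$$
\hH^\bullet(\Gamma,\F_\ell)\cong\mathcal{A}^{(c-b)/2}\times(\mathcal{A}^+)^{b}.
$$
\item For all $n\in\Z$,
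$$
\dim\hH^n(\Gamma,\F_\ell)=2^{r-1}(c-b)+b\sum_{k\equiv-n\bmod4}\binom{r+1}{k}.
$$
\end{enumerate}
\end{mainthm}

\begin{remark}
Under the regularity conditions of \cite{RW} we have $\ff_0=\OO$, so \eqref{eq:c} has a single term. Even in that case, \eqref{eq:bodd} evaluates the number of Galois-invariant classes, which is left implicit there. Over global function fields the conditions always hold, so we consider only number fields.
\end{remark}

At the prime $2$, no formula of this kind exists for $\SL_2$ itself, cf.\ Proposition~\ref{prop:sl2two}. The appropriate group is $G=\mathrm{PSL}_2(\OO)=\Gamma/\{\pm1\}$. For $n\geq0$, put $\nu(n)=n+1$, and put $\psi(n)=1,-1,0$ for $n\equiv0,1,2\bmod3$. For $n<0$, put $\nu(n)=\nu(-n-1)$ and $\psi(n)=\psi(-n-1)$.

\begin{mainthm}\label{thm:two}
Let $\ell=2$. For all $K$, $S$ and all $n\in\Z$,
$$
\dim\hH^n(G,\F_2)=2^{r-1}(c-b)+b\sum_{k=0}^r\binom rk\nu(n-k)-\frac{2^{r+1}b\,\nu(n)-a\,\psi(n)}{3}+\kappa_n+\kappa_{n-1},
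$$
where $\kappa_n$ is the dimension of the explicit vector space in Definition~\ref{def:kappa}. Moreover:
\begin{enumerate}
\item We have $\kappa_n=0$ unless $b\neq0$ and $0\leq n\leq3r-2$. In particular, for $n\geq3r$,
$$
\dim\hH^n(G,\F_2)=2^{r-1}\bigl(c-(r+1)b\bigr)+\frac{2^rb\,(n+1)+a\,\psi(n)}{3}.
$$
If $S$ contains only the infinite places, this formula holds in all degrees above the vcd.
\item If the ideal $2\OO$ is squarefree, e.g.\ if $2$ is unramified in $K$ or invertible in $\OO$, then
$$
\sum_n\kappa_nT^n=b\left(\frac{2^{r+1}T}{(1-T)(1-T^3)}-\frac{(1+T)^r}{(1-T)^2}+\frac{(1+T^3)^{r+1}}{(1-T^2)(1-T^3)}\right).
$$
\end{enumerate}
\end{mainthm}

\begin{remark}
For Bianchi groups with $r=1$, part (1) recovers the mod $2$ formula of \cite{Ra}. If $b\neq0$ and $r\geq1$, the series in (2) has degree $3r-2$, so the range $n\geq3r$ cannot be enlarged in general. When $2\OO$ is not squarefree, we have no closed expression for the finitely many numbers $\kappa_0,\dots,\kappa_{3r-2}$. They are then given by a finite computation in linear algebra, cf.\ Remark~\ref{rem:explicit}.
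\end{remark}

As in \cite{RW}, the proofs combine Brown's theorem with a conjugacy classification. The non-invertible ideals that obstruct the argument of \cite{RW} are handled by sorting lattices according to their multiplier rings. This is the classical method of optimal embeddings, and $\epsilon$ is the usual selectivity factor, cf.\ \cite{Kr,CF}. Non-abelian subgroups are counted through their fixed vertices in Bruhat--Tits trees; this method is applied to integral representations in \cite{AAS,AB}. For rings of integers, the finite subgroups were already counted by Kr\"amer \cite{Kr}. We do not claim these counting methods as new. The main new step is at the prime $2$. There the normalizers must be glued along Klein four-groups, and we reduce the gluing to interpolation at the three points of $\mathbb{P}^1(\F_2)$.

Finally, we consider Quillen's conjecture \cite[Conjecture~14.7]{Qu}. It asserts that, if $\zeta_\ell\in K$ and $\ell\in\OO^\times$, then $\HH^\bullet(\GL_n(\OO),\F_\ell)$ is a free module over the polynomial ring on the Chern classes. Its $\SL_2$-analogue holds above the vcd for odd $\ell$ by \cite{RW}, and in all degrees for $\ell=2$ by \cite{BR}. The counterexamples known over number rings have $\ell=2$ and $n\geq14$ (Dwyer \cite{Dw}, improved by Henn and Lannes), or $\ell=3$ and $n\geq27$ (Anton \cite{An}); see the account in \cite{RW2}. Counterexamples of low rank were expected in \cite{RW2,BR}, and function field analogues are studied in \cite{RW2,We}. The following is proved in Section~\ref{sec:quillen}.

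\begin{mainthm}\label{thm:quillen}
Let $\ell$ be any prime and let $\zeta_\ell\in K$. Let $S_0$ be a finite set of places containing the infinite places and those over $\ell$. There is a set of primes $\fq$ of density $\ell^{-|S_0|}$ for which $\OO=\OO_{K,S_0\cup\{\fq\}}$ has the following property.

Let $\mathbb{G}$ be $\GL_n$ or $\SL_n$ with $n\geq2$, excluding $\SL_2$ if $\ell=2$. Then $\HH^2(\mathbb{G}(\OO),\F_\ell)$ contains a non-zero class which is annihilated by a non-zero polynomial in the Chern classes. In particular, Quillen's conjecture fails for $\mathbb{G}(\OO)$.

The same holds for $\OO=\Z[1/2p]$ with $\ell=2$ and $p\equiv1\bmod8$ prime, and for $\OO=\Z[\zeta_\ell,1/\ell p]$ with $\ell$ odd and $p\equiv-1\bmod\ell^2$ prime.
\end{mainthm}

For example, the conjecture fails for $\GL_2(\Z[1/34])$. The range of groups is optimal, since the conjecture is true for $\GL_1$, and for $\SL_2$ at $\ell=2$. The theorem says nothing about the particular rings $\Z[1/2]$ and $\Z[\zeta_\ell,1/\ell]$.

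\emph{Structure of the paper:} Section~\ref{sec:prelim} collects the cohomological facts we use. Section~\ref{sec:comp} deduces Theorems~\ref{thm:odd} and~\ref{thm:two} from a conjugacy classification, which is established in Sections~\ref{sec:cyclic} and~\ref{sec:dihedral}. Section~\ref{sec:quillen} treats Quillen's conjecture.

\section{Preliminaries on Farrell--Tate cohomology}\label{sec:prelim}

Coefficients are $\F_\ell$ unless others are indicated.

\subsection{Brown's theorem}
Our reference is \cite[Chapter X]{Br}. For a group $\Delta$ of finite vcd, the natural map $\HH^n(\Delta)\to\hH^n(\Delta)$ is bijective for $n>\op{vcd}\Delta$. The groups $\Gamma$ and $G$ have vcd equal to $2r_1+3r_2+|S_f|-1$. Here $r_1$ and $r_2$ count the real and complex places, and $S_f$ is the set of finite places in $S$.

Let $\mathcal{X}$ be the poset of non-trivial elementary abelian $\ell$-subgroups of $\Delta$. Brown's theorem \cite[X.7.2]{Br} states that $\hH^\bullet(\Delta)\cong\hH^\bullet_\Delta(\mathcal{X})$. If all these subgroups are cyclic, then restriction gives a ring isomorphism \cite[X.7.4]{Br}
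\begin{equation}\label{eq:brown}
\hH^\bullet(\Delta)\cong\prod_{[E]}\hH^\bullet(N_\Delta(E)),
\end{equation}
where $[E]$ runs through the conjugacy classes of subgroups of order $\ell$.

\subsection{Four-groups and dihedral groups}
Let $\ell=2$. Fix a Klein four-group $V=\{1,s_1,s_2,s_3\}$, and let $\Sigma=\op{Aut}(V)\cong S_3$. Let $\sigma\in\Sigma$ have order $3$, and let $\tau$ be the transposition fixing $s_1$. The permutation module on $s_1,s_2,s_3$ is $Y=\F_2\oplus\St$. The two-dimensional summand $\St=Y/\F_2$ is projective, and $\sigma$ has Brauer character $-1$ on it.

Let $x_i\in\HH^1(V)$ be the non-zero class vanishing on $s_i$, and put $x=x_1$, $y=x_2$. Write $P=\HH^\bullet(V)=\F_2[x,y]$ and $\hP=\hH^\bullet(V)$. We use the following standard facts, cf.\ \cite{AM} and \cite[Chapter VI]{Br}.
\begin{enumerate}[(V1)]
\item For $n\geq0$ we have $\hP_n=P_n$, and $\hP_{-n-1}$ is dual to $P_n$. Hence $\hP_n$ has dimension $\nu(n)$, and $\sigma$ has Brauer character $\psi(n)$ on it.
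\item For $n<0$ we have $x_i\hP_{n-1}=\hP_n$, by duality. We have $x_i\hP_{-1}=0$, because $x_i$ vanishes on $\langle s_i\rangle$ and so is not invertible.
\item Corestriction from $\langle s_i\rangle$ to $V$ vanishes in degrees $\geq0$, because restriction is onto there. Dually, restriction from $V$ to $\langle s_i\rangle$ vanishes in negative degrees.
\item Let $F$ be dihedral of order divisible by $4$. Then $\dim\hH^n(F)=\nu(n)$. The ring $\HH^\bullet(F)$ is generated by $\HH^1(F)$ and the second Stiefel--Whitney class of the standard plane representation.
\item We have $P^\tau=\F_2[x,y(x+y)]$. The Hilbert series of $P^\Sigma$ is $1/((1-T^2)(1-T^3))$, and that of $P^\sigma$ is $1+T^3$ times this.
\end{enumerate}

\section{Computation of Farrell--Tate cohomology}\label{sec:comp}

\subsection{Centralizers and normalizers}
Suppose $t\in K$. An element of $\Gamma$ of trace $t$ has order $\ell$ if $\ell$ is odd, and order $4$ if $\ell=2$. Let $\mathcal{C}$ be the set of conjugacy classes of such elements. Call $g$ \emph{real} if it is conjugate in $\Gamma$ to $g^{-1}$. Let $W$ be the set of $\Gamma$-conjugacy classes of pairs $(g,w)\in\Gamma^2$ with $\op{tr}g=t$ and $wgw^{-1}=g^{-1}$.

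\begin{lemma}\label{lem:cent}
Let $g\in\Gamma$ have trace $t$. Its centralizer $Z$ is isomorphic to $\mu\times\Z^r$, where $\mu$ is a finite cyclic group containing $g$ and $-1$.

If $g$ is not real, then $N_\Gamma(\langle g\rangle)=Z$. If $wgw^{-1}=g^{-1}$ with $w\in\Gamma$, then $w^2=-1$, $w$ acts on $Z$ by inversion, and $N_\Gamma(\langle g\rangle)=Z\cup Zw$. In that case the fibre of $W\to\mathcal{C}$ over $[g]$ consists of the $2^{r+1}$ classes $(g,uw)$, $u\in Z/Z^2$.
\end{lemma}

\begin{proof}
The ring $R=K[g]\cap\mathrm{M}_2(\OO)$ is an order in $K[g]\cong L$, on which the determinant is the norm. So $Z=R^1$, which has finite index in $\OO_L^1$. Its torsion subgroup is cyclic, being diagonalizable in $\SL_2(\C)$.

The only elements of $\langle g\rangle$ of trace $t$ are $g^{\pm1}$, which gives the normalizer. The element $w$ anticommutes with the invertible matrix $g-g^{-1}$. So it has trace zero, and $w^2=-1$. It induces the non-trivial automorphism of $L$, which is inversion on $R^1$. Finally, conjugation by $u\in Z$ sends $w$ to $u^2w$.
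\end{proof}

Let $\ell=2$. Two distinct commuting involutions of $G$ lift to anticommuting elements of $\Gamma$, because finite abelian subgroups of $\SL_2(\C)$ are cyclic. The four pairs $(\pm g,\pm w)$ are conjugate to each other. So $W$ is also the set of $G$-conjugacy classes of embeddings $\iota\colon V\to G$, via $\iota(s_1)=\pm g$ and $\iota(s_2)=\pm w$. In particular, $\Sigma$ acts on $W$.

The number theory enters through the following statement, proved in Sections~\ref{sec:cyclic} and~\ref{sec:dihedral}.

\begin{theorem}\label{thm:count}
We have $|\mathcal{C}|=c$ and $|W|=2^{r+1}b$. For $\ell=2$, the element $\sigma$ has exactly $a$ fixed points on $W$, and it acts trivially if $2\OO$ is squarefree.
\end{theorem}

By Lemma~\ref{lem:cent}, there are then exactly $b$ real classes in $\mathcal{C}$.

\subsection{Odd primes}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Every subgroup of order $\ell$ contains exactly two elements of trace $t$, and they are inverse to each other. So $\Gamma$ has no $\ell$-torsion if $t\notin K$. If $t\in K$, a companion matrix shows that $\mathcal{C}\neq\emptyset$. The conjugacy classes of subgroups of order $\ell$ are the orbits of inversion on $\mathcal{C}$. With Lemma~\ref{lem:cent}, this gives (1).

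All elementary abelian $\ell$-subgroups are cyclic, so \eqref{eq:brown} applies. The K\"unneth formula gives $\hH^\bullet(\mu\times\Z^r)\cong\mathcal{A}$, and inversion acts by $-1$ on each generator. As $\ell$ is odd, a normalizer $Z\cup Zw$ has cohomology $\mathcal{A}^+$. This proves (2).

The ring $\mathcal{A}$ has dimension $2^r$ in each degree. A monomial of degree $n=2j+k$ involving $z^j$ and $k$ of the $y_i$ is invariant if and only if $j+k$ is even, i.e., $k\equiv-n\bmod4$. This gives (3).
\end{proof}

\subsection{An exact sequence at the prime 2}
For the rest of this section, $\ell=2$. Put
$$
\mathcal{E}^n=\prod_{[s]}\hH^n(C_G(s)),\qquad \MM^n=\op{Map}(W,\hP_n),
$$
where $[s]$ runs through the conjugacy classes of involutions of $G$. We view $\xi\in\mathcal{E}^n$ as a conjugation-invariant family $(\xi_s)$ indexed by all involutions. The group $\Sigma$ acts on $\MM^n$, and $f$ is fixed by $\gamma$ when $f(\iota\gamma)=\gamma^*f(\iota)$ for all $\iota$. Define
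$$
\rho\colon\mathcal{E}^n\to(\MM^n)^\tau,\qquad\rho(\xi)(\iota)=\iota^*\xi_{\iota(s_1)}.
$$

\begin{proposition}\label{prop:les}
The map $\rho$ induces the map $\bar\rho$ in a long exact sequence
$$
\cdots\to\hH^n(G)\to\mathcal{E}^n\xrightarrow{\ \bar\rho\ }(\MM^n)^\tau/(\MM^n)^\Sigma\to\hH^{n+1}(G)\to\cdots.
$$
The third term is $(\MM^n\otimes\St)^\Sigma$, and it has dimension $\frac13\bigl(2^{r+1}b\,\nu(n)-a\,\psi(n)\bigr)$.
\end{proposition}

\begin{proof}
Every four-group $V'\subset G$ is its own centralizer, since this holds in $\mathrm{PSL}_2(\C)$. So $\mathcal{X}$ is a graph in which each four-group is joined to its three involutions, and $N_G(V')/V'$ embeds in $\op{Aut}(V')$. Divide the cochain complex of $\mathcal{X}$ by the acyclic subcomplex generated by the $0$-cochains supported on four-groups. The quotient is $\prod_s\F_2\to\prod_{V'}\St$. Brown's theorem and Shapiro's lemma now give a long exact sequence with third term $\prod_{[V']}\hH^n(N_G(V'),\St)$.

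Let $N=N_G(V')$ and let $U$ be an $\F_2[N/V']$-module. The restriction map
$$
\hH^n(N,U)\to(\hH^n(V')\otimes U)^{N/V'}
$$
is bijective for free $U$, by Shapiro's lemma. Hence it is bijective for projective $U$, in particular for $\St$. The $\Sigma$-orbits on $W$ are the classes $[V']$, with stabilizers $N/V'$. So the third term is $(\MM^n\otimes\St)^\Sigma$.

Taking the coefficient of $s_1$ identifies $(\MM^n\otimes Y)^\Sigma$ with $(\MM^n)^\tau$. Since $Y=\F_2\oplus\St$, it identifies $(\MM^n\otimes\St)^\Sigma$ with $(\MM^n)^\tau/(\MM^n)^\Sigma$. The map from $\mathcal{E}^n$ is given by restriction to the edges of $\mathcal{X}$, so it is induced by $\rho$.

The module $\MM^n\otimes\St$ is projective, so its Brauer character computes the dimension of its invariants. This dimension is $\frac16\bigl(2|W|\nu(n)-2a\psi(n)\bigr)$.
\end{proof}

\subsection{Cohomology of the centralizers}
Let $s=\pm g$ be an involution of $G$, and put $A=C_\Gamma(g)/\{\pm1\}$. Write $A=A_0\times\Z^r$, where $A_0$ is cyclic and contains $s$. Since $-g=g^{-1}$, Lemma~\ref{lem:cent} gives two cases.
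\begin{itemize}
\item For $(c-b)/2$ classes $[s]$, the element $g$ is not real. Then $C_G(s)=A$, and $\dim\hH^n(A)=2^r$ for all $n$.
\item For $b$ classes $[s]$, the element $g$ is real. Then $C_G(s)=A\rtimes\langle\bar w\rangle$, where the involution $\bar w$ acts by inversion.
\end{itemize}
In the second case, let $W_s\subset W$ consist of the $\iota$ with $\iota(s_1)$ conjugate to $s$. Its elements are
$$
\iota_u\colon(s_1,s_2)\mapsto(s,u\bar w),\qquad u\in A/A^2,
$$
and $\iota_u\tau=\iota_{su}$. The set $W$ is the disjoint union of these $b$ sets $W_s$.

\begin{definition}\label{def:kappa}
Let $\RR_s\subset\op{Map}(W_s,P)$ be the graded subalgebra generated by the constants $x$ and $y(x+y)$, together with the functions
$$
\iota_u\mapsto\lambda(u)x+\lambda(s)y,\qquad\lambda\in\op{Hom}(A,\F_2).
$$
Put $\RR=\prod_{[s]}\RR_s\subset\op{Map}(W,P)$. For $n\geq0$, define
$$
\kappa_n=\dim\,(\MM^n)^\tau\big/\bigl(\RR^n+(\MM^n)^\Sigma\bigr).
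$$
For $n<0$, put $\kappa_n=0$.
\end{definition}

\begin{lemma}\label{lem:image}
\begin{enumerate}
\item If $g$ is real, then $\dim\hH^n(C_G(s))=\sum_k\binom rk\nu(n-k)$.
\item For $n\geq0$, we have $\rho(\mathcal{E}^n)=\RR^n$.
\item For every $n\in\Z$, the image $\rho(\mathcal{E}^n)$ contains $(1+\tau)\,x^r\MM^{n-r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $s=\pm g$ with $g$ real. Put $C=C_G(s)=\Z^r\rtimes F$, where $F=A_0\rtimes\langle\bar w\rangle$ is dihedral of order divisible by $4$. Extend each $\lambda\in\op{Hom}(A,\F_2)$ to $C$ by $\lambda(\bar w)=0$. These classes span $\HH^1(C)$ together with $\tilde x\colon C\to C/A=\F_2$. We have
$$
\iota_u^*\lambda=\lambda(u)x+\lambda(s)y,\qquad\iota_u^*\tilde x=x.
$$
Let $\lambda_1,\dots,\lambda_r$ be the coordinates of $\Z^r$ modulo $2$, taken to vanish on $F$. For $I\subset\{1,\dots,r\}$, put $\lambda_I=\prod_{k\in I}\lambda_k$.

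(1) The $\lambda_I$ restrict to a basis of $\HH^\bullet(\Z^r)$. So the Hochschild--Serre spectral sequence $\hH^p(F,\HH^q(\Z^r))\Rightarrow\hH^{p+q}(C)$ degenerates, and
$$
\hH^n(C)=\bigoplus_I\hH^{n-|I|}(F)\,\lambda_I.
$$
The same holds for ordinary cohomology. Now apply (V4).

(2) The class $\iota_u^*\lambda_I$ is $0$ or $x^{|I|}$. By (V2), the summands with $|I|>n\geq0$ therefore restrict to zero. So the image of $\hH^n(C)$ is that of $\HH^n(C)$. By (V4), the ring $\HH^\bullet(C)$ is generated by $\HH^1(C)$ and one Stiefel--Whitney class. In the plane representation, $s$ acts by $-1$ and $u\bar w$ acts by a reflection. So this class restricts to $y(x+y)$ along every $\iota_u$.

(3) Let $p\in\hP_{n-r}$. Let $f\in\MM^n$ take the value $x^rp$ at one point of $W$ and vanish elsewhere. Choose $s$ and $\bar w$ so that this point is $\iota_1$. Let $\op{cor}$ denote corestriction along $\iota_1\colon V\to F$, and put
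$$
\xi=\op{cor}(p)\cdot\prod_{k=1}^r(\lambda_k+\tilde x)\in\hH^n(C).
$$
The product restricts along $\iota_u$ to $x^r$ if $u\in A_0A^2$, and to $0$ otherwise.

For $u\in A_0$, compute $\iota_u^*\op{cor}(p)$ by the double coset formula. Each term that factors through $\langle s\rangle$ vanishes by (V3). Since $\iota_1(V)$ is its own centralizer, the other terms correspond bijectively to the $\gamma\in\{1,\tau\}$ with $\iota_u=\iota_1\gamma$ in $W$. The term for $\gamma$ is $\gamma^*p$. Hence $\rho(\xi)=(1+\tau)f$.
\end{proof}

\begin{proposition}\label{prop:onto}
The map $\bar\rho$ is surjective in degree $n$ if $n<0$ or $n\geq3r-1$.
\end{proposition}

\begin{proof}
We first show that the diagonal map $\hP_n\to\bigoplus_{i=1}^3\hP_n/x_i^r\hP_{n-r}$ is onto. If $r=0$, or if $n<0$, the target is zero by (V2). Otherwise the target has dimension $3r$. The kernel $(x_1x_2x_3)^rP_{n-3r}$ has dimension $n+1-3r$, so the map is onto.

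It follows that the $\Sigma$-submodule $\bigoplus_ix_i^r\MM^{n-r}\otimes s_i$ of $\MM^n\otimes Y$ surjects onto $\MM^n\otimes\St$. The latter module is projective, so each of its invariants is a norm $\sum_{\gamma\in\Sigma}\gamma(m)$. The invariants are therefore spanned by the images of the norms of the elements $f\otimes s_1$ with $f\in x^r\MM^{n-r}$. The coefficient of $s_1$ in such a norm is $(1+\tau)f$. It lies in the image of $\rho$ by Lemma~\ref{lem:image}(3).
\end{proof}

\begin{lemma}\label{lem:hilb}
The algebras $\RR_s$ and $\RR_s\cap\op{Map}(W_s,P^\sigma)$ have the Hilbert series
$$
\frac{(1+T)^r}{(1-T)^2}\qquad\text{and}\qquad\frac{(1+T^3)^{r+1}}{(1-T^2)(1-T^3)}.
$$
\end{lemma}

\begin{proof}
Choose a basis $\lambda_0,\dots,\lambda_r$ of $\op{Hom}(A,\F_2)$ with $\lambda_k(s)=0$ for $k\geq1$. Now regard the products $\lambda_I$ as functions on $A/A^2$. They form a basis of the space of $\F_2$-valued functions.

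If $\lambda_0(s)=0$, then $\RR_s=\bigoplus_{I\subset\{0,\dots,r\}}\lambda_I\,x^{|I|}P^\tau$.

If $\lambda_0(s)=1$, then a $\tau$-invariant function is determined by its restriction to $\ker\lambda_0$. There the generator attached to $\lambda_0$ becomes the constant $y$. So $\RR_s\cong\bigoplus_{I\subset\{1,\dots,r\}}\lambda_I\,x^{|I|}P$.

A $\sigma$-invariant polynomial divisible by $x^k$ is divisible by $(x_1x_2x_3)^k$. Hence
$$
x^kP^\tau\cap P^\sigma=(x_1x_2x_3)^kP^\Sigma,\qquad x^kP\cap P^\sigma=(x_1x_2x_3)^kP^\sigma.
$$
In both cases, (V5) gives the stated series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:image}(2) and Proposition~\ref{prop:onto}, the cokernel of $\bar\rho$ has dimension $\kappa_n$ for every $n$. Proposition~\ref{prop:les} then gives
$$
\dim\hH^n(G)=\dim\mathcal{E}^n-\dim(\MM^n\otimes\St)^\Sigma+\kappa_n+\kappa_{n-1}.
$$
With Lemma~\ref{lem:image}(1), this is the asserted formula.

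(1) If $b=0$, then $W$ is empty and all $\kappa_n$ vanish. Otherwise apply Proposition~\ref{prop:onto}. For $n\geq r$ we have $\sum_k\binom rk\nu(n-k)=2^r(n+1)-r2^{r-1}$, which gives the simplified formula.

Suppose that $S_f=\emptyset$. If $b=0$, the simplified formula holds in all degrees. If $b\neq0$, then $-1$ is a sum of two squares by \eqref{eq:conic}, so $K$ is totally complex. Then $r\leq r_2$, and the vcd is $3r_2-1$.

(2) Here $\sigma$ acts trivially on $W$, so $a=2^{r+1}b$. Since $\sum_{n\geq0}\psi(n)T^n=1/(1+T+T^2)$, the target of $\bar\rho$ has Hilbert series $2^{r+1}bT/((1-T)(1-T^3))$ in degrees $\geq0$. The image of $\bar\rho$ is $\RR/(\RR\cap\MM^\Sigma)$. As $\sigma$ acts trivially on $W$, the intersection $\RR\cap\MM^\Sigma$ consists of the functions in $\RR$ with values in $P^\sigma$. Now apply Lemma~\ref{lem:hilb}.
\end{proof}

\begin{remark}
The proof also gives the products in high degrees. For $n\geq r$, the map $\hH^n(C_G(s))\to\RR_s^n$ is bijective, by comparison of dimensions. So in degrees $\geq3r$, restriction identifies $\hH^\bullet(G)$ multiplicatively with $(\RR\cap\MM^\Sigma)\times\prod\hH^\bullet(A)$. The product runs over the $(c-b)/2$ classes with $g$ not real.
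\end{remark}

\subsection{The group $\SL_2$ at the prime 2}
The mod $2$ Farrell--Tate cohomology of $\Gamma$ contains all of its ordinary cohomology. Consequently it is not governed by the invariants above.

\begin{proposition}\label{prop:sl2two}
The map $\HH^n(\Gamma,\F_2)\to\hH^n(\Gamma,\F_2)$ is injective for all $n$. For $\OO=\Z[1/p]$ with $p$ an odd prime, we have $a=b=0$, $c\leq4$ and $r\leq1$, but $\dim\hH^2(\Gamma,\F_2)$ is unbounded in $p$.
\end{proposition}

\begin{proof}
For every subgroup of $\SL_2(\C)$ containing $-1$, multiplication by the Chern class $c_2$ is injective on mod $2$ cohomology \cite[\S2]{BR}. Multiplying by a power of $c_2$ moves any class above the vcd, which proves the first claim.

The bounds on $a,b,c,r$ follow from their definitions. The amalgam $\Gamma\cong\SL_2(\Z)*_{\Gamma_0(p)}\SL_2(\Z)$ gives $\HH^2(\Gamma,\Q)\cong\HH^1(\Gamma_0(p),\Q)$, cf.\ \cite{Se,AN}. The dimension of this space tends to infinity with $p$.
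\end{proof}

\section{Conjugacy classification of elements of finite order}\label{sec:cyclic}

In this section $\ell$ is any prime with $t\in K$. Let $\zeta\in L$ be the class of $T$.

\begin{proposition}\label{prop:c}
The set $\mathcal{C}$ has $c$ elements.
\end{proposition}

\begin{proof}
(1) An element $g$ of trace $t$ makes $K^2$ a free $L$-module of rank one. An isomorphism $K^2\cong L$ sends $\OO^2$ to a $\zeta$-stable lattice $M$, and sends $e_1\wedge e_2$ to a generator $\theta$ of $\bigwedge^2M$. Conversely, every such pair $(M,\theta)$ has a basis with wedge product $\theta$, which is unique up to $\Gamma$. So $\mathcal{C}$ is the set of pairs $(M,\theta)$ modulo $(M,\theta)\sim(\lambda M,\Nm(\lambda)\theta)$ for $\lambda\in L^\times$. This is the Latimer--MacDuffee correspondence in the form used in \cite{Bu,RW}.

(2) Since $\OO_L/\OO$ is an invertible $\OO$-module, the $\OO$-orders in $L$ are the rings $R_\ff$. The order $R_\ff$ has discriminant $\ff^2\mathfrak{d}$, so $\OO[\zeta]=R_{\ff_0}$. Hence the multiplier ring $\{\lambda\in L:\lambda M\subset M\}$ is $R_\ff$ for a unique $\ff\mid\ff_0$.

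The lattice $M$ is invertible over $R_\ff$. To see this, localize at $\fp$, choose a uniformizer $\pi$, and write $R_\ff=\OO_\fp[\lambda]$. If $\lambda$ acted on $M/\fp M$ as a scalar $u\in\OO_\fp$, then $(\lambda-u)/\pi$ would be a multiplier outside $R_\ff$. So $M/\fp M$ has a cyclic vector, and $M$ is locally principal by Nakayama's lemma. Conversely, an invertible $R_\ff$-ideal has multiplier ring $R_\ff$.

(3) Identify $\bigwedge^2_KL$ with $K$ by $1\wedge\zeta\mapsto1$. Then $\bigwedge^2R_\ff=\ff\ff_0^{-1}$, and therefore $\bigwedge^2M=\Nm(M)\,\ff\ff_0^{-1}$. So $M$ admits a generator $\theta$ if and only if $\Nm[M]=[\ff_0\ff^{-1}]$ in $\Pic(\OO)$.

The norm on $\Pic(R_\ff)$ factors through the surjection $\Pic(R_\ff)\to\Pic(\OO_L)$. By class field theory, $\Nm\colon\Pic(\OO_L)\to\Pic(\OO)$ is onto unless $L$ is a field which is unramified at all primes of $\OO$ and split at $S$. In that case its image is $\ker\chi$, which has index $2$. So there are $\epsilon(\ff)h(R_\ff)/h(\OO)$ admissible classes $[M]$. Each of them carries $[\OO^\times:\Nm R_\ff^\times]$ inequivalent generators $\theta$.

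(4) The conductor exact sequence
$$
1\to R_\ff^\times\to\OO_L^\times\to(\OO_L/\ff\OO_L)^\times/(\OO/\ff)^\times\to\Pic(R_\ff)\to\Pic(\OO_L)\to1
$$
gives
$$
h(R_\ff)\,[\OO_L^\times:R_\ff^\times]=h(\OO_L)\,\mathrm{N}\ff\prod_{\fp\mid\ff}\Bigl(1-\frac{\chi(\fp)}{\mathrm{N}\fp}\Bigr).
$$
Moreover, $[\OO_L^\times:R_\ff^\times]=[\OO_L^1:R_\ff^1]\,[\Nm\OO_L^\times:\Nm R_\ff^\times]$. Substituting into (3) and summing over $\ff$ gives \eqref{eq:c}.
\end{proof}

\begin{example}
Take $\OO=\Z[\sqrt3]$ and $\ell=3$, the ring used in \cite{RW} to illustrate the failure of regularity. Here $L=\Q(\zeta_{12})$, $r=0$, and $\ff_0=(\sqrt3)$ is inert in $L$. Both class numbers are $1$, and $[\OO^\times:\Nm\OO_L^\times]=[\OO_L^1:R_{\ff_0}^1]=2$. So $c=2(1+2)=6$. Since $K$ is real, $b=0$, and $\dim\hH^n(\Gamma,\F_3)=3$ for all $n$.

Only four of the six classes come from invertible $\OO[\zeta]$-ideals. So the description by a single class group, stated without regularity conditions in the announcement \cite{RW2}, does need those conditions.
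\end{example}

\section{Conjugacy classification of binary dihedral and tetrahedral subgroups}\label{sec:dihedral}

We now prove the assertions about $W$ in Theorem~\ref{thm:count}.

\subsection{Reduction to trees}
Let $(g,w)$ be a pair in $\SL_2(K)$ with $\op{tr}g=t$ and $wgw^{-1}=g^{-1}$. As in Lemma~\ref{lem:cent}, $w^2=-1$. So after conjugation in $\GL_2(K)$, we may assume that $w$ is the matrix $w_0$ below. The condition on $g$ then says that $g$ is symmetric. Thus such pairs exist if and only if \eqref{eq:conic} has a solution. If it has none, then $W=\emptyset$ and we are done. Otherwise put
$$
g_0=\begin{pmatrix}\alpha&\beta\\\beta&t-\alpha\end{pmatrix},\qquad w_0=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$
Let $Q=\langle g_0,w_0\rangle$, a finite group, and let $\Lambda$ be the $\OO$-algebra it generates.

For any pair $(g,w)$ as above, the trace form on $1,g,w,gw$ has Gram determinant $-D^2$. So these four matrices form a basis of $\mathrm{M}_2(K)$, whose multiplication table depends only on $t$. By the Skolem--Noether theorem, $(g,w)=\gamma^{-1}(g_0,w_0)\gamma$ for some $\gamma\in\GL_2(K)$, which is unique up to scalars.

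Let $\TT_\fp$ be the tree of homothety classes of lattices in $K_\fp^2$, cf.\ \cite{Se}. The \emph{parity} of a vertex $[M]$ is $\op{par}[M]=v_\fp(\bigwedge^2M)\bmod2$. Adjacent vertices have opposite parities. A subgroup of $\SL_2(K_\fp)$ fixes $[M]$ if and only if it stabilizes $M$, and every finite subgroup fixes some vertex. We write $\TT_\fp^Q$ for the set of vertices fixed by $Q$.

\begin{lemma}\label{lem:W}
The set $W$ is in bijection with the set of pairs $(x,\theta)$, where
$$
x=(x_\fp)\in\prod_\fp\TT_\fp^Q,\qquad\theta\in K^\times/(K^\times)^2,\qquad v_\fp(\theta)\equiv\op{par}x_\fp\ \text{ for all }\fp.
$$
A given $x$ occurs if and only if $\prod_\fp\fp^{\op{par}x_\fp}$ is a square in $\Pic(\OO)$. It then occurs with exactly $\eta$ values of $\theta$.
\end{lemma}

\begin{proof}
Sending $\gamma$ to $(\gamma\OO^2,\det\gamma)$ identifies $W$ with the set of pairs $(M,\theta)$ modulo $(M,\theta)\sim(\lambda M,\lambda^2\theta)$, $\lambda\in K^\times$. Here $M\subset K^2$ is a $Q$-stable lattice and $\bigwedge^2M=\theta\OO$.

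For almost all $\fp$ we have $\Lambda_\fp=\mathrm{M}_2(\OO_\fp)$, so that $\TT_\fp^Q$ is the standard vertex. Given $x$ and $\theta\in K^\times$ with matching parities, there is thus a unique lattice $M$ with local classes $x_\fp$ and $\bigwedge^2M=\theta\OO$. This gives the bijection, and the condition on $x$.

The admissible $\theta$ form a coset of the group of square classes whose valuations at all primes of $\OO$ are even. This group is an extension of $\Pic(\OO)[2]$ by $\OO^\times/(\OO^\times)^2$, so it has order $\eta$.
\end{proof}

For $\ell=2$, write $\mathbf{i}=g_0$, $\mathbf{j}=w_0$, $\mathbf{k}=\mathbf{i}\mathbf{j}$ and $\mathbf{h}=\frac12(-1+\mathbf{i}+\mathbf{j}+\mathbf{k})$. Then $\mathbf{h}$ has order $3$ and determinant $1$, and it permutes $\mathbf{i},\mathbf{j},\mathbf{k}$ cyclically. So $Q'=\langle Q,\mathbf{h}\rangle$ is binary tetrahedral. One of $\sigma^{\pm1}$ acts on $W$ by $(x,\theta)\mapsto(\mathbf{h}x,\theta)$. Hence the fixed points of $\sigma$ are the pairs with $x\in\prod_\fp\TT_\fp^{Q'}$.

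\subsection{The fixed vertices}
Write $v=v_\fp$. The lattice $\Lambda e_1$ is $Q$-stable, and it is spanned by $e_1$, $e_2$ and the columns of $g_0$. Taking minors gives
\begin{equation}\label{eq:base}
\textstyle\bigwedge^2\Lambda e_1=(1,\alpha,\beta).
\end{equation}
For $\ell=2$ this ideal equals $\fc$, because $\alpha^2+\beta^2=-1$.

\begin{lemma}\label{lem:good}
If $\fp\nmid D$, then $\TT_\fp^Q$ is a single vertex, of parity $v(\fc)$. For $\ell=2$, it is fixed by $Q'$.
\end{lemma}

\begin{proof}
The order $\Lambda_\fp$ has unit discriminant, so it is maximal. Hence $[\Lambda_\fp e_1]$ is the only vertex fixed by $Q$. For $\ell=2$ we have $\mathbf{h}\in\Lambda_\fp$, and we are done.

For odd $\ell$, we must check that $v(\fc)=\min(0,v(\alpha),v(\beta))$. If $\alpha$ and $\beta$ are integral at $\fp$, both sides vanish, because $(2\alpha-t)^2+4\beta^2=D$ is a unit. Otherwise \eqref{eq:conic} forces $v(\alpha)=v(\beta)<0$, and both sides equal $v(\beta)$.
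\end{proof}

\begin{lemma}\label{lem:oddp}
Let $\ell$ be odd and $\fp\mid D$. If $\mathrm{N}\fp\equiv1\bmod4$, then $\TT_\fp^Q$ has $v(D)+1$ vertices, with parities $v(\fc)+j$ for $0\leq j\leq v(D)$. If $\mathrm{N}\fp\equiv3\bmod4$, then $v(D)$ is even, and $\TT_\fp^Q$ is one vertex, of parity $v(\fc)+v(D)/2$.
\end{lemma}

\begin{proof}
The prime $\fp$ divides $\ell$, so it is odd.

Let $\mathrm{N}\fp\equiv3\bmod4$. Then $\OO_\fp[w_0]$ is the ring of integers of an unramified quadratic extension. So $w_0$ fixes only the standard vertex, which has parity $0$ and must be the vertex fixed by $Q$. Since $-1$ is not a square modulo $\fp$, the relation $(2\alpha-t)^2+4\beta^2=D$ gives $v(D)=2v(\fc)$.

Let $\mathrm{N}\fp\equiv1\bmod4$, and let $i\in K_\fp$ be a square root of $-1$. The eigenvectors $e_\pm=(1,\pm i)$ of $w_0$ form a basis of $\OO_\fp^2$. The vertices fixed by $w_0$ are the classes of $M_k=\OO_\fp e_++\fp^ke_-$ for $k\in\Z$, and $M_k$ has parity $k$. We have
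$$
(2g_0-t)e_\pm=\delta_\pm e_\mp,\qquad\text{where }\delta_\pm=2\alpha-t\pm2i\beta.
$$
So $M_k$ is stable under $g_0$ if and only if $-v(\delta_-)\leq k\leq v(\delta_+)$. Now $\delta_+\delta_-=D$ and $\min v(\delta_\pm)=v(\fc)$. Hence this interval contains $v(D)+1$ integers, and one of its ends is $\pm v(\fc)$.
\end{proof}

\begin{lemma}\label{lem:dyadic}
Let $\ell=2$ and $\fp\mid2$, and put $e=v(2)$.
\begin{enumerate}
\item The set $\TT_\fp^Q$ is the disjoint union of sets $X_0,\dots,X_e$, where $X_j$ consists of $\mathrm{N}\fp^{\lfloor j/2\rfloor}$ vertices of parity $v(\fc)+j$.
\item If $\mathrm{N}\fp\equiv1\bmod3$, then $\TT_\fp^{Q'}$ has $e+1$ vertices, with parities $v(\fc)+j$ for $0\leq j\leq e$. If $\mathrm{N}\fp\equiv2\bmod3$, then $e$ is even, and $\TT_\fp^{Q'}$ is one vertex, of parity $v(\fc)+e/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K'=K_\fp(\zeta_3)$, with valuation ring $\OO'$ and tree $\TT'$. This extension is unramified, so $\TT_\fp$ is a subtree of $\TT'$. We first show that the vertices fixed by $Q$ form a ball.

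Put $\Pi=\mathbf{i}-\mathbf{j}$. Then $\Pi^2=-2$, $\Pi\mathbf{h}=\mathbf{h}^{-1}\Pi$ and $\mathbf{h}\Pi=\mathbf{j}-\mathbf{k}$. The elements $1,2\mathbf{h},\Pi,\mathbf{h}\Pi$ span a sublattice of index $3$ in $\Z+\Z\mathbf{i}+\Z\mathbf{j}+\Z\mathbf{k}$, so they span $\Lambda\otimes\OO'$. Let $f_1$ be an eigenvector of $\mathbf{h}$, and put $f_2=\Pi f_1$. In this basis, $\OO'[\mathbf{h}]$ is the full diagonal order, and $\Pi=E_{21}-2E_{12}$ in terms of matrix units. Hence $\Lambda\otimes\OO'$ is spanned by $1$, $2E_{11}$, $E_{21}$ and $2E_{12}$.

Every vertex of $\TT'$ is represented by a lattice
$$
M_{k,z}=\OO'(f_1+zf_2)+\fp^k\OO'f_2,\qquad k\in\Z,\ z\in K'.
$$
The vertices fixed by $\mathbf{h}$ form the apartment $\{[M_{k,0}]\}$. Put $j=\min(k,v(z))$. The nearest point to $[M_{k,z}]$ on this apartment is $[M_{j,0}]$, at distance $k-j$. Also $M_{k,z}\cap K'f_1=\fp^{k-j}\OO'f_1$.

It follows that $M_{k,z}$ is stable under $E_{21}$ if and only if $k\leq0$, and under $2E_{12}$ if and only if $e+j\geq k-j$. These two conditions imply $e\geq k-j$, which is stability under $2E_{11}$. Together they are equivalent to
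$$
(k-j)+|j+e/2|\leq e/2.
$$
So $(\TT')^Q$ is the ball of radius $e/2$ around the point $m$ of the apartment with coordinate $-e/2$. The set $(\TT')^{Q'}$ is a diameter of this ball.

If $\mathrm{N}\fp\equiv1\bmod3$, then $\TT'=\TT_\fp$. Otherwise, the Galois involution exchanges the eigenlines of $\mathbf{h}$ and preserves the diameter, so it reflects the diameter in $m$. The group $Q'$ fixes some vertex of $\TT_\fp$, and this vertex can only be $m$. In particular, $e$ is then even. In both cases, $\TT_\fp^Q$ is the ball of radius $e/2$ around $m$ in $\TT_\fp$.

Let $M=\Lambda_\fp e_1$ and $x_0=[M]$. This vertex has parity $v(\fc)$ by \eqref{eq:base}. The module $M/\fp M$ is cyclic over $\Lambda$, so $Q$ does not act on it by scalars. Hence $Q$ moves some neighbour of $x_0$, and $x_0$ has distance exactly $e/2$ from $m$.

Let $X_j$ be the set of vertices of the ball at distance $j$ from $x_0$, for $0\leq j\leq e$. A geodesic of length $j$ from $x_0$ ends in the ball if and only if its first $\lceil j/2\rceil$ steps lead towards $m$. Each of the other $\lfloor j/2\rfloor$ steps can be chosen in $\mathrm{N}\fp$ ways. This proves (1).

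If $e$ is even, both ends of the diameter have the parity of $x_0$. If $e$ is odd, exactly one end does. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The count of $\mathcal{C}$ is Proposition~\ref{prop:c}.

Lemmas~\ref{lem:good}--\ref{lem:dyadic} label each fixed vertex $x_\fp$ by an integer $j_\fp$ with $\op{par}x_\fp\equiv v_\fp(\fc)+j_\fp$. Put $\fb=\prod_\fp\fp^{j_\fp}$. By Lemma~\ref{lem:W}, the point $x$ contributes $\eta$ elements of $W$ if $\fb\in\mathcal{B}$, and none otherwise. Summing over $\prod_\fp\TT_\fp^Q$ gives $|W|=2^{r+1}b$, with $b$ as in \eqref{eq:bodd} or \eqref{eq:btwo}. For $\ell=2$, summing over $\prod_\fp\TT_\fp^{Q'}$ shows that $\sigma$ has $a$ fixed points.

If $2\OO$ is squarefree, then $e=1$ in Lemma~\ref{lem:dyadic}. Both $\TT_\fp^Q$ and $\TT_\fp^{Q'}$ then have two vertices, so they are equal. Hence $\sigma$ acts trivially.
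\end{proof}

\begin{remark}\label{rem:explicit}
The coordinates $(x,\theta)$ make Definition~\ref{def:kappa} computable from units and square classes. Let $u\neq-1$ be a norm-one element of $K[g_0]$ that fixes $x$. Then $(1+u)w_0(1+u)^{-1}=uw_0$. So the operation $(g,w)\mapsto(g,uw)$ is given by
$$
(x,\theta)\mapsto\bigl((1+u)^{-1}x,\ \Nm(1+u)\,\theta\bigr).
$$
This describes the sets $W_s$ with their $A/A^2$-action, and $u=g_0$ gives the action of $\tau$.
\end{remark}

\begin{example}
Let $\ell$ be odd and $\OO=\Z[\zeta_\ell]$. Put $h=h(\OO)$ and $h_2=|\Pic(\OO)[2]|$. Then $L=K\times K$, $r=(\ell-3)/2$ and $\ff_0=(1-\zeta_\ell)$. The cyclotomic units surject onto $\F_\ell^\times$, so $[\OO_L^1:R_{\ff_0}^1]=(\ell-1)/2$. Hence $c=3h$.

The solution $(\alpha,\beta)=(\zeta_\ell,0)$ gives the principal ideal $\fc=\ff_0$. So $b=3h_2$ if $\ell\equiv1\bmod4$, and $b=h_2$ if $\ell\equiv3\bmod4$.
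\end{example}

\begin{example}
For $\OO=\Z[i]$ and $\ell=2$, we find $r=0$, $c=b=4$ and $a=2$. So $\dim\hH^n(G,\F_2)=\frac13(4(n+1)+2\psi(n))$ for $n\geq0$. This is the sum of the dimensions for $V$ and for $A_4$.
\end{example}

\section{Application: the Quillen conjecture in low degrees}\label{sec:quillen}

In this section we prove Theorem~\ref{thm:quillen}. Throughout, $\zeta_\ell\in K$ and $\ell\in\OO^\times$, and we fix an embedding $K\subset\C$. Let $\mathrm{T}_n\subset\GL_n(\OO)$ be the group of diagonal matrices.

We combine two known phenomena. The first is that $K_2(\OO)$ need not be generated by symbols of units. The second, due to Henn, Lannes and Schwartz \cite{HLS}, is that freeness over the Chern classes forces detection on centralizers. We prove the version of the latter that we need.

\subsection{A class invisible on diagonal matrices}
We use the following two results.
\begin{enumerate}[(K1)]
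\item If $\OO^\times$ is infinite, then $K_2(2,\OO)\to K_2(\OO)$ is surjective \cite[Theorem~1]{vdK}. That is, every element of $K_2(\OO)$ is a word in the Steinberg generators $x_{12}(u)$, $x_{21}(u)$ with $u\in\OO$.
\item For every ring of $S$-integers $\OO$, the tame symbols give an exact sequence
$$
K_2(\OO)\to K_2(K)\to\bigoplus_{\fp\notin S}(\OO/\fp)^\times\to0.
$$
This is the localization sequence, combined with the theorem $SK_1(\OO)=0$ of Bass, Milnor and Serre, cf.\ \cite[V.6]{Wei}.
\end{enumerate}

\begin{proposition}\label{prop:omega}
Let $\partial\colon K_2(K)\to\F_\ell$ be a homomorphism. Assume that it vanishes on all symbols $\{u,u'\}$ with $u,u'\in\OO^\times$, but not on the image of $K_2(\OO)$. Then for every $n\geq2$ there is a class $\omega\in\HH^2(\GL_n(K))$ whose restriction to $\mathrm{T}_n$ is zero, and whose restriction to $\SL_2(\OO)$ is non-zero.
\end{proposition}

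\begin{proof}
The Steinberg group is a central extension of $\SL_\infty(K)$ by $K_2(K)$. Push it out along $\partial$, and pull it back along $g\mapsto\op{diag}(g,\det g^{-1})$. Let $\omega$ be the class of the resulting extension of $\GL_n(K)$ by $\F_\ell$.

The Steinberg elements $h_{i,n+1}(u)$, for $1\leq i\leq n$ and $u\in\OO^\times$, lift generators of $\mathrm{T}_n$. Up to symbols of units, they are multiplicative in $u$ and commute with each other \cite[\S\S8--9]{Mi}. So they define a splitting over $\mathrm{T}_n$.

Suppose that the extension splits over $\SL_2(\OO)$. On the upper unipotent subgroup, the splitting differs from $u\mapsto x_{12}(u)$ by a homomorphism $\OO\to\F_\ell$. This homomorphism is zero, because $\ell$ is invertible in $\OO$. The same holds for $x_{21}$. So every word in the $x_{12}(u)$ and $x_{21}(u)$ that represents the identity matrix is trivial in the extension. Since $\ell\in\OO^\times$, the unit group is infinite. By (K1), $\partial$ then vanishes on $K_2(\OO)$, a contradiction.
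\end{proof}

\subsection{Torsion over the Chern classes}

\begin{proposition}\label{prop:torsion}
Let $\mathbb{G}$ be as in Theorem~\ref{thm:quillen}, and put $\Delta=\mathbb{G}(\OO)$. Suppose that $\omega\in\HH^\bullet(\GL_n(K))$ restricts to zero on $\mathrm{T}_n$. Then $\omega|_\Delta$ is annihilated by a non-zero element of $\HH^\bullet(B\mathbb{G}(\C))$, where $\mathbb{G}(\C)$ has its Lie topology.
\end{proposition}

\begin{proof}
Let $E\subset\mathbb{G}(\C)$ be the group of diagonal matrices of order dividing $\ell$. Its $n$ diagonal characters are distinct; this is where we exclude $\SL_2$ at $\ell=2$. Let $e_E\in\HH^\bullet(E)$ be the product of the first Chern classes of all non-trivial characters of $E$.

Consider the product of all those $\F_\ell$-linear forms in the Chern roots that are non-zero on $E$. It is symmetric, so it defines a class $d\in\HH^\bullet(B\mathbb{G}(\C))$. Its restriction to $E$ is a positive power of $e_E$. In particular, $d\neq0$.

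Let $X$ be the product of the symmetric spaces and extended Bruhat--Tits buildings of the groups $\GL_n(K_v)$, $v\in S$. It is contractible and finite-dimensional, and $\Delta$ acts properly on it. Let $\Delta\times E$ act on $Z=X\times\mathbb{G}(\C)$ by
$$
(\gamma,\varepsilon)(x,g)=(\gamma x,\gamma g\varepsilon^{-1}).
$$
The action of $\Delta$ is free and proper. So $M=\Delta\backslash Z$ is a finite-dimensional metrizable $E$-space. The ring $\HH^\bullet(E)$ is free over $\HH^\bullet(B\mathbb{G}(\C))$. The Eilenberg--Moore spectral sequence therefore gives
$$
\HH^\bullet_E(M)=\HH^\bullet_\Delta(\mathbb{G}(\C)/E)\cong\HH^\bullet(\Delta)\otimes_{\HH^\bullet(B\mathbb{G}(\C))}\HH^\bullet(E).
$$
In particular, $\HH^\bullet(\Delta)$ injects into $\HH^\bullet_E(M)$, and $d$ acts there as a power of $e_E$.

By the localization theorem \cite[Theorem~4.2]{Qu}, each element of the kernel of $\HH^\bullet_E(M)\to\HH^\bullet_E(M^E)$ is annihilated by a power of $e_E$. It thus suffices to show that $\omega$ maps to zero in $\HH^\bullet_E(M^E)$.

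The preimage of $M^E$ in $Z$ is the disjoint union of the closed sets
$$
Z_\phi=\{(x,g):\phi(E)\text{ fixes }x,\ \text{and }\phi(\varepsilon)=g\varepsilon g^{-1}\text{ for all }\varepsilon\in E\},
$$
indexed by the homomorphisms $\phi\colon E\to\Delta$. This union is locally finite, by properness. A non-empty $Z_\phi$ has stabilizer $C_\phi\times E$, where $C_\phi$ is the centralizer of $\phi(E)$ in $\Delta$. Hence
$$
\HH^\bullet_E(M^E)=\prod_{[\phi]}\HH^\bullet_{C_\phi\times E}(Z_\phi),
$$
and the $\phi$-component of the image of $\omega$ is pulled back from $\omega|_{C_\phi}$.

If $Z_\phi\neq\emptyset$, then $\phi$ is a sum of $n$ distinct characters with values in $K$. So $C_\phi$ is conjugate in $\GL_n(K)$ to a group of diagonal matrices. Their entries are eigenvalues in $K$ of elements of $\GL_n(\OO)$, hence units of $\OO$. Inner automorphisms of $\GL_n(K)$ act trivially on its cohomology, so $\omega|_{C_\phi}=0$.
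\end{proof}

\subsection{The counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:quillen}]
For a finite place $\fq\in S$ not dividing $\ell$, let $k(\fq)$ be its residue field. Let
$$
\partial_\fq\colon K_2(K)\to k(\fq)^\times/(k(\fq)^\times)^\ell\cong\F_\ell
$$
be induced by the tame symbol. By (K2) for $S\setminus\{\fq\}$, some element of $K_2(K)$ has non-zero image under $\partial_\fq$ and trivial tame symbols outside $S$. By (K2) for $S$, this element comes from $K_2(\OO)$.

In view of Propositions~\ref{prop:omega} and~\ref{prop:torsion}, it remains to find $\fq$ such that $\partial_\fq$ vanishes on symbols of units. Note that $\partial_\fq\{u,u'\}=0$ whenever $u$ is a unit at $\fq$ whose residue is an $\ell$-th power.

(1) Let $U$ be the unit group of $\OO_{K,S_0}$. The Kummer extension $K(U^{1/\ell})/K$ has degree $|U/U^\ell|=\ell^{|S_0|}$. By Chebotarev's theorem, the primes $\fq\notin S_0$ that split completely in it have density $\ell^{-|S_0|}$. For such a prime, put $S=S_0\cup\{\fq\}$. Then $\OO^\times=U\times\pi^\Z$ for some $\pi$. All elements of $U$ are $\ell$-th powers modulo $\fq$, so $\partial_\fq\{U,\OO^\times\}=0$. Finally, $\{\pi,\pi\}=\{-1,\pi\}$ and $-1\in U$.

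For $K=\Q$, $\ell=2$ and $S_0=\{2,\infty\}$, these primes are the $p\equiv1\bmod8$.

(2) Let $\ell$ be odd, $p\equiv-1\bmod\ell^2$ and $\OO=\Z[\zeta_\ell,1/\ell p]$. Let $\fq$ lie over $p$. Every prime over $\ell p$ is stable under complex conjugation. So for $u\in\OO^\times$, the quotient $u/\bar u$ is an algebraic integer all of whose absolute values are $1$, hence a root of unity. Thus $u^2$ is the product of a root of unity and a real element.

The roots of unity of $K$ are $\ell$-th powers in $k(\fq)=\F_{p^2}$, because $\ell^2\mid p^2-1$. The prime $p$ splits completely in the real subfield, so the tame symbol of two real elements lies in $\F_p^\times$. This group consists of $\ell$-th powers, because $\ell\nmid p-1$. Hence $4\,\partial_\fq\{u,u'\}=\partial_\fq\{u^2,u'^2\}=0$ for all $u,u'\in\OO^\times$.
\end{proof}

\begin{example}
For $\OO=\Z[1/34]$, the use of (K1) can be replaced by one explicit word. The Dennis--Stein symbol $\langle3,6\rangle$ is a word in $x_{12}$ and $x_{21}$ over $\OO$, because $1-3\cdot6=-17$ is a unit. Its image in $K_2(\Q)$ is $\{3,-17\}$, and $3$ is not a square modulo $17$. On the other hand, $-1$ and $2$ are squares modulo $17$.
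\end{example}

\begin{remark}
Let $\ell$ be odd, and let $\OO$ be as in Theorem~\ref{thm:quillen}. The class $\omega$ vanishes on the centralizer of every subgroup of order $\ell$ in $\Gamma$. By \eqref{eq:brown}, it is a non-zero element of the kernel of $\HH^2(\Gamma)\to\hH^2(\Gamma)$. So the freeness proved in \cite{RW} above the vcd does not extend to all degrees.
\end{remark}

\end{document}
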